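\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\I}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}

\title{Weyl functions of generalized Dirac systems: integral representation
and inverse problem by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonical systems generated by positive operators with $|D|$-difference kernels
are considered. A short self-contained proof is given of the theorem of Fritzsche,
Kirstein and Sakhnovich on the existence, uniqueness and integral representation
of the Weyl function. Their solution of the inverse problem and their local
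Borg--Marchenko-type theorem follow. Interpolation theory, spectral measures and
high energy asymptotics are not used.
\end{abstract}

\section{Introduction}\label{intro}

The idea of generating a differential system by a positive operator with a
difference kernel goes back to M.G. Krein \cite{Kr}. The method of operator
identities \cite{SaL96, SaL99} extends it to operators with $|D|$-difference
kernels. These generate canonical systems that include Dirac systems and allow
different components to propagate with different speeds. The Weyl function of
such a system is essentially the Fourier--Laplace transform of the kernel, so
that the kernel plays the same role as the $A$-amplitude of a Schr\"odinger
operator \cite{GeSi, Si}.

This representation, together with the uniqueness of the Weyl function and the
resulting solution of the inverse problem, is the main result of the paper
\cite{FKS} by Fritzsche, Kirstein and Sakhnovich (Theorems 4.3 and 4.4 there).
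Their proof draws on a considerable body of theory. The fundamental solution is
identified with the transfer matrix function of an $S$-node by a theorem from
\cite{SaL99}. The Weyl function is obtained from M\"obius transformations and
interpolation theorems for $S$-nodes, and its integral representation is taken
from A.L. Sakhnovich's paper \cite{SaA88} (which we cite following \cite{FKS}).
The Herglotz measure of this function gives a spectral representation of the
structured operators $S_l$, and thereby the estimate $\|S_l\|=O(l)$. Two further
arguments, one of which needs another inequality from \cite{SaA88}, then give
uniqueness and a bound on the growth of the integrated kernel.

The simplest argument for a representation of this kind that we know of concerns
Dirac systems \cite[Section 3]{FKRS} (see also \cite{SaA14}). It uses the transfer
matrix function and Weyl discs to find the asymptotics of the Weyl function as
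$\Im z\to\infty$, the length $l$ of the interval being fixed. The Paley--Wiener
and Liouville theorems turn these asymptotics into an exact formula.

Here we reverse the order of the argument in \cite{FKS}. The estimate
$\|S_l\|=O(l)$ follows from the triangle inequality, and so it is available before
anything is known about Weyl functions. It allows us to fix $z$ and let
$l\to\infty$. A square-integrable solution of the canonical system then becomes a
solution of at most linear growth of an equation with \emph{constant} coefficients,
\[
Y'-\I zDY=\Phi(x)-\I\vp, \qquad Y(0)=0,
\]
where $\Phi$ is the integrated kernel. The growth of $\Phi$ can be read off from
this equation, and an integrating factor gives a formula for $\vp$. Uniqueness and
analyticity of the Weyl function are consequences of that formula. We keep from
the earlier proofs the triangular factorization and the operator identity, and we
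prove both.

Section \ref{Can} introduces the systems, reduces them to constant coefficients
and estimates $\|S_l\|$. Section \ref{Weyl} contains the proof of the main theorem.
The inverse problem and the Borg--Marchenko-type theorem
\cite[Theorem 4.5]{FKS} are treated in Section \ref{Inv}. Our hypotheses are
exactly those of \cite[Section 4]{FKS}.

We write $\BC_+$ for the open upper half-plane, $I_p$ for the identity matrix of
order $p$, and $I$ for an identity operator. The space of square-integrable
$\BC^p$-valued functions on $(0,l)$ is $L^2_p(0,l)$, and its norm is $\|\cdot\|_l$.
Operators act on matrix functions column by column. For a matrix function $F$,
$\|F\|_l^2$ is the sum of the squared norms of the columns. Equalities between
measurable functions are understood almost everywhere.

\section{Canonical system. Structured operators}\label{Can}

\subsection{The class of Hamiltonians}

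Fix $D=\mathrm{diag}\{d_1,\ldots,d_p\}<0$, so that $|D|=-D$. Let $k$ be a locally
square-integrable $p\times p$ matrix function on $\BR$ with $k(-x)=k(x)^*$. Consider
the self-adjoint operators
\begin{equation}\label{S}
S_l=I+\int_0^l K(x,t)\,\cdot\,dt, \qquad
K(x,t)=\{k_{mn}(d_nt-d_mx)\}_{m,n=1}^p,
\end{equation}
in $L^2_p(0,l)$. We assume throughout that \emph{$S_l$ is positive and boundedly
invertible for every $l>0$}. For $x\geq 0$ put
\begin{gather}
\label{s}
s(x)=\frac12 I_p+|D|^{-1}\int_0^x k(t)\,dt,\\
\label{Pi}
\Phi(x)=D\{s_{mn}(|d_m|x)\}_{m,n=1}^p, \qquad \Pi(x)=[\Phi(x)\quad I_p].
\end{gather}
In terms of the entries,
\begin{equation}\label{Phi}
\Phi_{mn}(x)=\frac{d_m}{2}\,\delta_{mn}-\int_0^{-d_mx}k_{mn}(u)\,du .
\end{equation}

We call a Hilbert--Schmidt integral operator in $L^2_p(0,l)$ \emph{lower} if its
kernel vanishes for $t>x$, and \emph{upper} if its kernel vanishes for $t<x$.
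Products of lower operators are lower. If $V$ is lower, then $I+V$ is invertible
and $(I+V)^{-1}-I$ is lower, by the convergence of the Neumann series for Volterra
equations \cite[Ch.~1]{Tr}. The same holds for upper operators.

The Hamiltonian is defined through the following classical factorization
\cite{GoKr}. We include the usual proof (cf.\ \cite[Section 4]{ASAK}).

\begin{Pn}\label{PnE}
There is a unique operator $E_l=I+\int_0^xE(x,t)\,\cdot\,dt$ with a
Hilbert--Schmidt kernel such that
\begin{equation}\label{fact}
S_l^{-1}=E_l^*E_l .
\end{equation}
The kernel $E(x,t)$ does not depend on $l$.
\end{Pn}

\begin{proof}
If \eqref{fact} holds, then $E_lS_l-I=(E_l^*)^{-1}-I$ is upper. Conversely, if
$E_lS_l-I$ is upper, then $E_lS_lE_l^*-I$ is upper and self-adjoint, hence zero,
and \eqref{fact} holds. Thus \eqref{fact} is equivalent to
\[
E(x,t)+K(x,t)+\int_0^xE(x,r)K(r,t)\,dr=0 \qquad (0<t<x<l),
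\]
that is, to $E(x,\cdot)^*=-S_x^{-1}K(\cdot,x)$. This formula does not involve $l$.
It defines a measurable kernel, since $S_x^{-1}$, extended by the identity to
$L^2_p(0,l)$, is norm continuous in $x$. The kernel is square-integrable, since
$S_x$ is a compression of $S_l>0$ and so $\|S_x^{-1}\|\leq\|S_l^{-1}\|$.
\end{proof}

\begin{Dn}[\cite{FKS}]\label{DnH}
The class $\mathcal H(D)$ consists of the Hamiltonians
\begin{equation}\label{H}
H(x)=\beta(x)^*\beta(x), \qquad \beta(x)=(E_l\Pi)(x) \quad (0<x<l<\infty),
\end{equation}
obtained from matrix functions $k$ with the properties listed above.
\end{Dn}

Such an $H$ is locally integrable. Let $w$ be the solution of the canonical system
\begin{equation}\label{sys}
w'(x,z)=\I zJH(x)w(x,z), \quad w(0,z)=I_{2p}, \qquad
J=\begin{bmatrix}0&I_p\\ I_p&0\end{bmatrix}.
\end{equation}

\begin{Dn}\label{DnW}
A Weyl function of \eqref{sys} is a $p\times p$ matrix function $\vp$, holomorphic
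in $\BC_+$, such that for every $z\in\BC_+$
\begin{equation}\label{W}
\int_0^\infty [I_p\quad \I\vp(z)^*]\,w(x,z)^*H(x)w(x,z)
\begin{bmatrix}I_p\\ -\I\vp(z)\end{bmatrix}dx<\infty .
\end{equation}
\end{Dn}

\subsection{Reduction to constant coefficients}

The operator identity and the similarity \eqref{sim} in the next proof are known;
see \cite[Ch.~6]{SaL96} and \cite{FKS, ASAK}. We apply the similarity directly to
$\beta w$, which makes the transfer matrix function unnecessary.

\begin{Pn}\label{PnY}
Let $z\in\BC$, let $G$ be a constant matrix with $2p$ rows, and let $Y$ solve
\begin{equation}\label{Y}
Y'(x)-\I zDY(x)=\Pi(x)G, \qquad Y(0)=0 .
\end{equation}
Then $\beta(x)w(x,z)G=(E_lY')(x)$ for $0<x<l$.
\end{Pn}

\begin{proof}
Put $A=\I D\int_0^x\cdot\,dt$. The operator $-\I(AS_l-S_lA^*)$ has the kernel
\[
D+D\int_0^xK(r,t)\,dr+\int_0^tK(x,r)\,dr\,D .
\]
By \eqref{S} and \eqref{Phi}, its $(m,n)$ entry equals
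\[
d_m\delta_{mn}-\int_{d_nt}^{-d_mx}k_{mn}(u)\,du
=\Phi_{mn}(x)+\overline{\Phi_{nm}(t)} .
\]
Hence $AS_l-S_lA^*$ has the kernel $\I\Pi(x)J\Pi(t)^*$. Multiply this operator by
$E_l$ on the left and by $E_l^*$ on the right, and put $T=E_lAE_l^{-1}$. Since
$S_lE_l^*=E_l^{-1}$, we find that $T-T^*$ has the kernel $\I\beta(x)J\beta(t)^*$.
But $T$ is lower and $T^*$ is upper, so
\begin{equation}\label{sim}
T=E_lAE_l^{-1}=\I\beta(x)J\int_0^x\beta(t)^*\,\cdot\,dt .
\end{equation}
By \eqref{sys} we have $w=I_{2p}+\I zJ\int_0^x\beta^*\beta w\,dt$. Therefore
$f=\beta wG$ satisfies $f=\beta G+zTf$, and $y=E_l^{-1}f$ satisfies $y=\Pi G+zAy$.
The last equality is \eqref{Y} for $Y=\int_0^xy\,dt$.
\end{proof}

\subsection{An a priori estimate}

In \cite{FKS} the following bound is deduced from the Herglotz measure of the Weyl
function. It can be obtained without that measure.

\begin{Pn}\label{PnS}
For all $l>0$ we have $\|S_l\|\leq C(l+1)$, where $C=p\|S_1\|$. Consequently,
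\begin{equation}\label{est}
\|y\|_l^2\leq C(l+1)\,\|E_ly\|_l^2 \qquad \big(y\in L^2_p(0,l)\big).
\end{equation}
\end{Pn}

\begin{proof}
Let $N=\lceil l\rceil$. Split $f\in L^2_p(0,N)$ into $pN$ mutually orthogonal
pieces $f_\nu$, each of which is a single component of $f$ restricted to one of the
intervals $(0,1),\ldots,(N-1,N)$. The form $\langle S_Nf_\nu,f_\nu\rangle$ involves
only a diagonal entry $k_{mm}(d_m(t-x))$ of $K$. Hence it does not change when
$f_\nu$ is shifted to $(0,1)$, and it is at most $\|S_1\|\,\|f_\nu\|_N^2$. Thus
\[
\|S_N^{1/2}f\|_N\leq\sum_\nu\|S_N^{1/2}f_\nu\|_N
\leq\|S_1\|^{1/2}\sum_\nu\|f_\nu\|_N\leq\big(pN\|S_1\|\big)^{1/2}\|f\|_N ,
\]
and so $\|S_l\|\leq\|S_N\|\leq CN$. Inequality \eqref{est} follows because
$\|E_ly\|_l^2=\langle S_l^{-1}y,y\rangle\geq\|y\|_l^2/\|S_l\|$.
\end{proof}

\section{Weyl function: integral representation}\label{Weyl}

The next theorem contains Theorem 4.3 and the first assertion of Theorem 4.4
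from \cite{FKS}.

\begin{Tm}\label{TmMain}
Let $H\in\mathcal H(D)$, $D<0$, be generated by $k$, and let $s$ be given by
\eqref{s}. Then
\begin{equation}\label{growth}
e^{-\eta x}s(x)\in L^1_{p\times p}(0,\infty)\cap L^2_{p\times p}(0,\infty)
\quad\text{for all }\eta>0 .
\end{equation}
For each $z\in\BC_+$ exactly one matrix $\vp(z)$ satisfies \eqref{W}, namely
\begin{equation}\label{repr}
\vp(z)=-zD\int_0^\infty e^{\I zx}s(x)\,dx .
\end{equation}
This matrix function is the unique Weyl function of system \eqref{sys}.
\end{Tm}

\begin{proof}
Fix $z\in\BC_+$.

\emph{Step 1. Some matrix satisfies \eqref{W}.} We use Weyl's classical device
\cite{We} of imposing a boundary condition at a distant point. By \eqref{sys},
$(w^*Jw)'=-2\,\Im z\;w^*Hw$, and so
\begin{equation}\label{Lag}
2\,\Im z\int_0^l w^*Hw\,dx=J-w(l,z)^*Jw(l,z).
\end{equation}
For $N\in\BN$ choose a $2p\times p$ matrix $G_N$ whose columns are orthonormal and
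lie in the null space of the $p\times 2p$ matrix $[I_p\quad 0]\,w(N,z)$. Then
$G_N^*w(N,z)^*Jw(N,z)G_N=0$. Hence the inequality
\begin{equation}\label{G}
2\,\Im z\int_0^l G^*w^*HwG\,dx\leq G^*JG
\end{equation}
holds for $G=G_N$ and $l\leq N$. Let $G$ be a limit point of the bounded sequence
$G_N$. Then $G^*G=I_p$, and \eqref{G} holds for all $l$.

Denote the upper and lower $p\times p$ blocks of $G$ by $P$ and $Q$. If $Ph=0$ for
some $h\in\BC^p$, then $h^*G^*JGh=0$, and \eqref{G} gives $\beta wGh=0$. By
Proposition~\ref{PnY} we get $Yh=0$, whence $Qh=\Pi Gh=0$. Thus $Gh=0$ and $h=0$.
So $P$ is invertible, and \eqref{G} shows that the matrix $\I QP^{-1}$ satisfies
\eqref{W}.

\emph{Step 2. Any matrix $\vp$ satisfying \eqref{W} is given by \eqref{repr}.}
Let $Y$ solve
\begin{equation}\label{Y2}
Y'-\I zDY=\Phi-\I\vp, \qquad Y(0)=0 .
\end{equation}
By Proposition \ref{PnY}, condition \eqref{W} means that $\|E_lY'\|_l$ is bounded
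in $l$. Therefore \eqref{est} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Ygr}
\|Y'\|_l=O(l^{1/2}), \qquad Y(l)=O(l) \qquad (l\to\infty).
\end{equation}
Now \eqref{Y2} shows that $\|\Phi\|_l=O(l^{3/2})$, and so $\|s\|_l=O(l^{3/2})$ by
\eqref{Pi}. Summing over unit intervals, we obtain \eqref{growth}.

Since $D<0$, the integrating factor $e^{-\I zxD}$ decays exponentially as
$x\to\infty$. Hence, by \eqref{Y2} and \eqref{Ygr},
\[
\int_0^\infty e^{-\I zxD}\big(\Phi(x)-\I\vp\big)\,dx
=\lim_{l\to\infty}e^{-\I zlD}Y(l)=0 .
\]
After the substitution $t=|d_m|x$ in the $m$th row, the left-hand side becomes
\[
-\int_0^\infty e^{\I zt}s(t)\,dt-(zD)^{-1}\vp ,
\]
which proves \eqref{repr}. Finally, the right-hand side of \eqref{repr} is
holomorphic in $\BC_+$ because of \eqref{growth}.
\end{proof}

\begin{Rk}
The properties of $\vp$ from which the proof in \cite{FKS} starts are now
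by-products. By \eqref{G}, the integral in \eqref{W} is at most $\Im\vp(z)/\Im z$,
so $\vp$ is a Herglotz function. By \eqref{Lag} and \eqref{G} we have
$G^*w(l,z)^*Jw(l,z)G\geq0$ for all $l$, which says that $\vp(z)$ lies in every Weyl
disc.
\end{Rk}

\begin{Rk}
Let $D$ be an invertible real diagonal matrix of arbitrary signature, and define
$\Phi$ by \eqref{Phi}. The proofs in Section \ref{Can} and Step~1 do not use the
sign of $D$, and Step~2 can be read row by row. Thus a matrix satisfying \eqref{W}
still exists for each $z\in\BC_+$. For any such matrix and any $m$ with $d_m<0$,
\[
\vp_{mn}(z)=z\int_0^\infty e^{\I zx}
\Big(\frac{|d_m|}{2}\,\delta_{mn}+\int_0^xk_{mn}(t)\,dt\Big)dx .
\]
\end{Rk}

\section{Inverse problem and local uniqueness}\label{Inv}

The remaining statements follow from Theorem \ref{TmMain} in the same way as in
\cite{FKS}. We give the deductions for completeness.

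\begin{Tm}\label{TmInv}
Let $\vp$ be the Weyl function of system \eqref{sys} with $H\in\mathcal H(D)$,
$D<0$. Then, for any $\eta>0$,
\begin{equation}\label{k}
k(x)=\frac1{2\pi}\frac{d}{dx}\Big(e^{\eta x}\,\mathrm{l.i.m.}_{a\to\infty}
\int_{-a}^ae^{-\I\zeta x}\,\frac{\vp(\zeta+\I\eta)}{\zeta+\I\eta}\,d\zeta\Big)
\qquad (x>0),
\end{equation}
where $\mathrm{l.i.m.}$ is the limit in $L^2_{p\times p}(0,\infty)$. Given $k$, one
finds $H$ from \eqref{H} or, equivalently, from
\begin{equation}\label{H2}
H(l)=\frac{d}{dl}\int_0^l\Pi(x)^*\big(S_l^{-1}\Pi\big)(x)\,dx .
\end{equation}
\end{Tm}

\begin{proof}
By \eqref{growth} and \eqref{repr}, the function
$\zeta\mapsto\vp(\zeta+\I\eta)/(\zeta+\I\eta)$ is the Fourier transform of the
square-integrable function $e^{-\eta x}|D|s(x)$, extended by zero to $x<0$. By
Plancherel's theorem, the expression differentiated in \eqref{k} equals
$2\pi|D|s(x)$. It remains to note that $|D|s'=k$ by \eqref{s}, and that the integral
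in \eqref{H2} equals $\int_0^l\beta^*\beta\,dx$ by \eqref{fact}.
\end{proof}

The last proof is the standard local uniqueness argument for Laplace transforms
(see \cite{FKS, Si}). It uses the Phragm\'en--Lindel\"of theorem in the following
form: an entire function of exponential type that is bounded on the sides of an
angle of opening less than $\pi$ is bounded inside that angle.

\begin{Tm}\label{TmBM}
Let $H,\wt H\in\mathcal H(D)$, $D<0$, have the Weyl functions $\vp$ and $\wt\vp$.
Suppose that on some ray $\arg z=\theta$, $0<\theta<\pi$,
\begin{equation}\label{BM}
e^{-\I za}\big(\vp(z)-\wt\vp(z)\big)=O(1) \quad (z\to\infty)
\qquad\text{for every } 0<a<l .
\end{equation}
Then $H=\wt H$ on $(0,l/d)$, where $d=\max_m|d_m|$.
\end{Tm}

\begin{proof}
Objects associated with $\wt H$ carry a tilde. For $0<a<l$ put
\[
\omega(z)=\int_0^ae^{\I z(x-a)}\big(s(x)-\wt s(x)\big)\,dx .
\]
This is an entire matrix function of exponential type. It is bounded for
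$\Im z\leq0$ and tends to zero as $z\to-\I\infty$. In $\BC_+$, formula \eqref{repr}
gives
\[
\omega(z)=e^{-\I za}(z|D|)^{-1}\big(\vp(z)-\wt\vp(z)\big)
-\int_a^\infty e^{\I z(x-a)}\big(s(x)-\wt s(x)\big)\,dx ,
\]
so $\omega$ is bounded on the ray by \eqref{growth} and \eqref{BM}. The ray divides
$\BC_+$ into two angles of opening less than $\pi$. Hence $\omega$ is bounded in
$\BC$, and $\omega\equiv0$ by Liouville's theorem. Thus $s=\wt s$ on $(0,a)$ for
every $a<l$, and $k=\wt k$ on $(-l,l)$.

For $0<x,t<l/d$ we have $|d_nt-d_mx|<l$ and $|d_m|x<l$. Therefore
$S_{l/d}=\wt S_{l/d}$, and $\Pi=\wt\Pi$ on $(0,l/d)$. The assertion now follows from
Proposition~\ref{PnE} and \eqref{H}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FKRS}
B. Fritzsche, B. Kirstein, I.Ya. Roitberg, A.L. Sakhnovich,
\emph{Recovery of Dirac system from the rectangular Weyl matrix function},
arXiv:1106.1263.

\bibitem{FKS}
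B. Fritzsche, B. Kirstein, A.L. Sakhnovich,
\emph{Weyl functions of Dirac systems and of their generalizations: integral
representation, inverse problem, and discrete interpolation}, arXiv:1007.4304.

\bibitem{GeSi}
F. Gesztesy, B. Simon,
\emph{A new approach to inverse spectral theory, II. General real potentials and the
connection to the spectral measure}, Ann. of Math. \textbf{152} (2000), 593--643.

\bibitem{GoKr}
I.C. Gohberg, M.G. Krein,
\emph{Theory and applications of Volterra operators in Hilbert space},
Amer. Math. Soc., Providence, RI, 1970.

\bibitem{Kr}
M.G. Krein,
\emph{Continuous analogues of propositions on polynomials orthogonal on the unit
circle}, Dokl. Akad. Nauk SSSR \textbf{105} (1955), 637--640.

\bibitem{SaA88}
A.L. Sakhnovich,
\emph{Asymptotics of spectral functions of an $S$-colligation},
Soviet Math. (Iz. VUZ) \textbf{32} (1988), no.~9, 92--105.

\bibitem{SaA14}
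A.L. Sakhnovich,
\emph{Inverse problem for Dirac systems with locally square-summable potentials and
rectangular Weyl functions}, arXiv:1401.3605.

\bibitem{ASAK}
A.L. Sakhnovich, A.A. Karelin, J. Seck-Tuoh-Mora, G. Perez-Lechuga,
M. Gonzalez-Hernandez,
\emph{On explicit inversion of a subclass of operators with $D$-difference kernels
and Weyl theory of the corresponding canonical systems}, arXiv:0905.1710.

\bibitem{SaL96}
L.A. Sakhnovich,
\emph{Integral equations with difference kernels on finite intervals},
Oper. Theory Adv. Appl. \textbf{84}, Birkh\"auser, Basel, 1996.

\bibitem{SaL99}
L.A. Sakhnovich,
\emph{Spectral theory of canonical differential systems. Method of operator
identities}, Oper. Theory Adv. Appl. \textbf{107}, Birkh\"auser, Basel, 1999.

\bibitem{Si}
B. Simon,
\emph{A new approach to inverse spectral theory, I. Fundamental formalism},
Ann. of Math. \textbf{150} (1999), 1029--1057.

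\bibitem{Tr}
F.G. Tricomi, \emph{Integral equations}, Interscience, New York, 1957.

\bibitem{We}
H. Weyl,
\emph{\"Uber gew\"ohnliche Differentialgleichungen mit Singularit\"aten und die
zugeh\"origen Entwicklungen willk\"urlicher Funktionen},
Math. Ann. \textbf{68} (1910), 220--269.

\end{thebibliography}

\end{document}
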